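\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Xtilde}{\widetilde X}
\newcommand{\Ytilde}{\widetilde Y}
\newcommand{\G}{\Gamma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\title{On Wahl singularities and rational balls\\ in $\Z/3$-Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that exactly nine Wahl singularities occur on stable KSBA limits of $\Z/3$-Godeaux surfaces. The largest has index $30$ and length $8$, and each of them defines a boundary divisor. The obstruction is symplectic: the Milnor fibres of these nine singularities are the only rational homology balls $B_{n,a}$ which embed in a $\Z/3$-Godeaux surface with its canonical symplectic form. The proof studies the fixed points of the deck group on a minimal model of the triple cover. We construct the degenerations from plane cubics, from curves on $\F_2$, and from sextics on the quadric cone.
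\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A Godeaux surface is a minimal surface of general type with $K^2=1$ and $p_g=q=0$. Its torsion group has order at most five \cite{Miy}, and those with torsion $\Z/3$ form an irreducible $8$-dimensional family \cite{R}. Coughlan and Urz\'ua \cite{CU} computed the fundamental group of these surfaces by degenerating them. They found two kinds of divisor in the boundary of the KSBA compactification $\cM$ of the family, corresponding to the singularities $\frac14(1,1)$ and $\frac19(1,2)$. In this article we find all the Wahl singularities $\frac1{n^2}(1,na-1)$ that appear in $\cM$.

The question has a symplectic counterpart. A surface with ample canonical class has a symplectic form with $[\omega]=K$, and by Moser's theorem all such $\Z/3$-Godeaux surfaces give the same symplectic manifold $(M,\omega)$. The Milnor fibre of a Wahl singularity is a rational homology ball $B_{n,a}$, which is a neighbourhood of a Lagrangian pinwheel. A degeneration with that singularity gives a symplectic embedding of $B_{n,a}$ in $M$ \cite{ES1,ES2}. Embedded balls may be arbitrarily small. Our main result says that symplectic and algebraic geometry allow the same balls.

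\begin{thm}\label{main}
Let $n,a$ be coprime, with $0<a\le n/2$. The following are equivalent.
\begin{enumerate}
\item The ball $B_{n,a}$ embeds symplectically in the $\Z/3$-Godeaux surface $(M,\omega)$.
\item Some surface in $\cM$ has a $\frac1{n^2}(1,na-1)$ singularity.
\item The general surface in some boundary divisor of $\cM$ has a $\frac1{n^2}(1,na-1)$ singularity, and all its other singularities are Du Val.
\item The pair $(n,a)$ is in Table \ref{tab}.
\end{enumerate}
\end{thm}

\begin{table}[h]
\[
\begin{array}{c|l|c}
(n,a)&\text{resolution}&H_1(B_{n,a})\to\Z/3\\\hline
(2,1)&[4]&\text{zero}\\
(3,1)&[5,2]&\text{zero or onto}\\
(5,2)&[3,5,2]&\text{zero}\\
(6,1)&[8,2,2,2,2]&\text{onto}\\
(9,2)&[5,5,2,2,2]&\text{onto}\\
(9,4)&[3,2,2,7,2]&\text{onto}\\
(12,5)&[3,2,5,4,2]&\text{onto}\\
(15,4)&[4,6,2,3,2,2]&\text{onto}\\
(30,7)&[5,2,2,5,5,2,2,2]&\text{onto}
\end{array}
\]
\caption{Nine singularities and ten types}\label{tab}
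\end{table}

In (2) the limit may be rational, reducible or obstructed, and may have any other singularities. The theorem follows from an obstruction and a construction. The obstruction does not use a complex structure.

\begin{thm}\label{obstruction}
Let $(M,\omega)$ be a closed symplectic $4$-manifold with $b_1=0$, $b^+=1$, $[\omega]=K$ and $K^2=1$, and let $H_1(M,\Z)\to\Z/3$ be a surjection. If $B_{n,a}$ embeds symplectically in $M$, then $(n,a)$ and the map $H_1(B_{n,a})\to\Z/3$ are as in Table \ref{tab}.
\end{thm}

\begin{thm}\label{construction}
Each of the ten types in Table \ref{tab} is realised by a boundary divisor of $\cM$. The seven types for which the map is onto are realised by rational surfaces.
\end{thm}

Evans and Smith classified the balls $B_{n,a}$ in $\PP^2$ in terms of Markov numbers \cite{ES1}. For surfaces of general type with $p_g>0$ they bounded the length of the singularity by $4K^2+7$ \cite{ES2}. Rana and Urz\'ua \cite{RU} gave optimal algebraic bounds for non-rational limits with one singularity; when $K^2=1$ the length is at most $5$. We use their idea of counting the intersections of exceptional divisors with the resolution, and we use nongeneric almost complex structures as in \cite{ES2}. Neither bound applies to rational limits of Godeaux surfaces, and our last example has length $8$.

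For Godeaux surfaces, Kazanova \cite{K} studied limits with a $\frac14(1,1)$ point, and Stern and Urz\'ua \cite{SU} gave many simply connected examples. Dias, Rito and Urz\'ua \cite{DRU} listed the possible non-rational limits with one Wahl singularity for torsion $\Z/2$, leaving the rational ones open. Our unramified case (Subsection \ref{unram}) is close to their argument and to \cite{FPRR}. The new point is the ramified case. There the triple cover has an effective canonical class, and the deck group has so few fixed points that the exceptional curves can be listed by hand.

We do not describe the whole boundary of $\cM$. In particular, we do not treat divisors whose general member is not klt, nor decide whether each type gives only one divisor. We also do not classify the embeddings up to isotopy.

\section{Rational balls and the triple cover}\label{s2}

In this section and the next, $M$ is as in Theorem \ref{obstruction} and contains $B=B_{n,a}$.

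\subsection{Chains}
We write $[b_1,\dots,b_r]$ for a chain $\G=\G_1+\dots+\G_r$ of smooth rational curves with $\G_i^2=-b_i$. By \cite[\S3]{KSB}, for $m\ge2$ the resolutions of $\frac1{m^2}(1,ma-1)$ and of $\frac1{3m^2}(1,3ma-1)$ are obtained from $[4]$ and from $[3,2,3]$ respectively, by repeating the operations
\begin{equation}\label{ops}
[b_1,\dots,b_r]\mapsto[2,b_1,\dots,b_r+1]\quad\text{or}\quad[b_1+1,\dots,b_r,2].
\end{equation}
A chain has \emph{level} $\ell$ if $\ell-1$ operations are needed. Then $\sum(b_i-2)=\ell+1$, and resolving lowers $K^2$ by $\ell$. The pullback of the canonical class is $K+\sum d_i\G_i$, where $0<d_i<1$ and $d_1+d_r=1$.

\subsection{Two canonical divisors}
Replace $B$ by a cone over its boundary, as in \cite{ES1,ES2}. This gives a symplectic orbifold $X$ with one Wahl point $P$, and with $H^2(X,\Q)=H^2(M,\Q)$. Choose a tame almost complex structure $J$ on $X$ which is the standard one near $P$. It lifts to the minimal resolution $\Xtilde$, where it is again tamed by a symplectic form.

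A \emph{curve} means an irreducible $J$-holomorphic curve, and we use positivity of intersections and the adjunction formula \cite{McD}. Since $K_X$ is the class of the symplectic form, it has positive degree on every curve in $X$.

The triple cover of $M$ stays connected over $X^0=X\setminus P$, because $\pi_1(\partial B)=\Z/n^2$ surjects onto $\pi_1(B)=\Z/n$. Let $\tau\in H^2(X^0,\Z)$ be the corresponding class of order $3$, and let $Y\to X$ be the normal extension of the cover. If $H_1(B)\to\Z/3$ is zero, then $Y\to X$ is \emph{unramified}. Otherwise $n=3m$, the cover is \emph{ramified}, and $Y$ has a single point over $P$, of type $\frac1{3m^2}(1,3ma-1)$.

\begin{lem}\label{SW}
For every such $J$, the classes $K_X\pm\tau\in H^2(X^0,\Z)$ are represented by effective $J$-holomorphic divisors $C_\pm$ in $X$.
\end{lem}

\begin{proof}
Lift $\tau$ to $L\in H^2(\Xtilde,\Z)$ so that $3L$ is a combination of the exceptional curves with coefficients in $\{0,1,2\}$. In the unramified case all the coefficients vanish.

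We claim that $L\cdot(L+K_{\Xtilde})=0$. This number depends only on the local class of $\tau$ at $P$. That class is a multiple of $K_X$, because $K_X$ generates the subgroup of order $n$ in the local class group $\Z/n^2$. So take a projective toric surface $T$ whose only singularity is $P$, and a multiple $D$ of $K_T$ in the local class of $-\tau$. The fractional part of the pullback of $D$ to the resolution is $L$, and Riemann--Roch gives
\[\chi(\cO_T(D))=1+\tfrac12D\cdot(D-K_T)+\tfrac12L\cdot(L+K_{\Xtilde}).\]
The surface $T$ has a $\Q$-Gorenstein smoothing \cite[Prop.~3.1]{HP}, along which $\chi(D)$ and $D\cdot(D-K)$ are constant. So the last term vanishes.

We now use the following consequence of wall crossing \cite{LL}, Taubes' theorem \cite{T} and Gromov compactness. On a closed symplectic $4$-manifold with $b_1=0$ and $b^+=1$, if $A\cdot(A-K)\ge0$, then for every tame $J$ one of the classes $A$ and $K-A$ is represented by an effective divisor, possibly empty. Take $A=K_{\Xtilde}+L$. The class $-L$ is nonzero and has nonpositive area, so $A$ is effective. The same argument applies to $-\tau$.
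\end{proof}

The ramified case with $m=1$ is in Table \ref{tab}, so we exclude it from now on. We treat the remaining cases together, with the following notation.
\begin{itemize}
\item In the unramified case, $V=\Xtilde$, the group $G$ is trivial, and $H$ is the pullback of $K_X$. Thus $H^2=1$.
\item In the ramified case, $V=\Ytilde$ is the minimal resolution of $Y$, the group $G=\Z/3$ is the deck group, and $H$ is the pullback of $K_Y$. Thus $H^2=3$.
\end{itemize}
Let $\G\subset V$ be the exceptional chain, of level $\ell$. Then $H=K_V+\sum d_i\G_i$ has positive degree on every curve outside $\G$. The intersection form on $G$-invariant classes has $b^+=1$, and we refer to this as the \emph{index theorem}.

We also have two $G$-invariant effective divisors $A_\pm$ on $V$, numerically equivalent to $K_V$. In the unramified case they are the divisors found in the proof above. In the ramified case, the preimages of $C_\pm$ near the singular point of $Y$ are the divisors of holomorphic $2$-forms, on which $G$ acts by its two nontrivial characters. These forms extend over $\G$, since the singularity is rational. We add their zeros along $\G$ to the strict transforms to get $A_\pm$.

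\subsection{The minimal model}
\begin{lem}\label{mmp}
We can choose $J$ so that there is a $G$-equivariant sequence of blowdowns $\pi\colon V\to S$, with $J$ integrable near $\G$ and near the contracted curves, and with $K_S\cdot C\ge0$ for every curve $C\subset S$. Moreover $K_S^2\ge0$.
\end{lem}

\begin{proof}
Suppose that we have reached $V'$, and that $J$ is integrable near the image $Z\subset V'$ of $\G$ and the contracted curves. The image of $A_+$ is effective and represents $K_{V'}$. So a curve $C$ with $K_{V'}\cdot C<0$ has $C^2<0$, and is a $(-1)$-curve by adjunction. Two such curves are disjoint, since otherwise their sum would have nonnegative intersection with every curve, and hence with $K_{V'}$.

If $C\not\subset Z$, identify a tube around $C$ with a tube around the zero section of $\cO(-1)$. We choose the identification to be complex linear along $C$, holomorphic near the finite set $C\cap Z$, and equivariant for the stabiliser of $C$. The two almost complex structures agree along $C$, so we can interpolate between them in a thin tube. This makes $J$ integrable near $C$ by a $C^0$-small change away from $Z$, and we do the same along the orbit of $C$. The new $J$ descends to a tame structure on $X$, so Lemma \ref{SW} still applies.

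Now contract the orbit of $C$. The process stops because $b_2$ drops. At the end $K_S$ is nef and effective, so $K_S^2\ge0$.
\end{proof}

We keep the names $\G_i$ and $A_\pm$ for their images in $S$. In the ramified case, a fixed point of $G$ either lies on a \emph{fixed curve}, meaning a curve that is fixed pointwise, or it is isolated. An isolated fixed point has type $(1,1)$ or $(1,2)$, according to the weights of a suitable generator.

\begin{lem}\label{local}
In the ramified case, the following hold on $S$.
\begin{enumerate}
\item Every fixed curve lies in $A_+$ or in $A_-$. Hence its canonical degree is at most $K_S^2$.
\item At a point of type $(1,1)$, the multiplicities of $A_+$ and $A_-$ are $0$ and $2$ modulo $3$, in some order.
\item A point of type $(1,2)$ lies on both $A_+$ and $A_-$.
\end{enumerate}
In both the ramified and the unramified case, $K_S$ is not numerically trivial.
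\end{lem}

\begin{proof}
Near each fixed point of $V$, the $A_\pm$ are the divisors of $2$-forms with the two nontrivial characters. This property is preserved by blowing down. Write these forms as $h_\pm\,dx\wedge dy$ in eigencoordinates. The three statements follow by reading off the characters of $h_\pm$.

If $K_S\equiv0$, then $A_\pm$ are empty on $S$. In the ramified case this is impossible, because $G$ has fixed points. In the unramified case it gives $K_S+\tau=K_S-\tau=0$, which contradicts $2\tau\neq0$.
\end{proof}

Write $\pi$ as a composition of $k$ point blowups. Let $\mu_j$ be the multiplicity of the image of $\G$ at the $j$th centre, and let $\nu$ be the number of contracted curves which are not in $\G$. Put
\[\lambda=\pi^*K_S\cdot\G,\qquad e=\nu+\sum_{j=1}^k(\mu_j-2).\]

\begin{lem}\label{excess}
We have $\mu_j\ge2$ for all $j$, $\lambda\ge1$, and
\[k=\ell+K_S^2-H^2,\qquad\lambda+e=H^2-K_S^2+1.\]
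Also $e=0$ if and only if $k=0$. A $(-1)$-curve $E\subset V$ contributes $E\cdot\G-1$ to $e$, and it cannot meet $\G$ in just one point of $\G_1$ and one of $\G_r$ with $E\cdot\G=2$.
\end{lem}

\begin{proof}
Let $E_j$ be the total transform of the $j$th exceptional curve. It contains a $(-1)$-curve, which is not in $\G$, so
\[0<H\cdot E_j=-1+\sum d_i\,\G_i\cdot E_j .\]
The positive numbers $\G_i\cdot E_j$ add up to $\mu_j$, and $d_i<1$. Thus $\mu_j\ge2$. The statement about $\G_1$ and $\G_r$ follows in the same way from $d_1+d_r=1$.

The formula for $k$ is $K_V^2=H^2-\ell$. We have $\G\cdot E_j=\mu_j-1$ if the $j$th exceptional curve is in $\G$, and $\G\cdot E_j=\mu_j$ otherwise. Hence
\[\ell+1=K_V\cdot\G=\lambda+k+e,\]
which gives the second formula. If $k>0$, then $\nu>0$.

Suppose that $\lambda=0$. Then the effective class $N=H-\pi^*K_S$ is nonzero and orthogonal to $\pi^*K_S$. If $K_S^2>0$, the index theorem gives $H\cdot N=N^2<0$, which is impossible. If $K_S^2=0$, then $H\cdot\pi^*K_S=0$, so $K_S\equiv0$, contrary to Lemma \ref{local}.
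\end{proof}

Since $K_S$ is nef, every $(-1)$-curve on an intermediate surface is contracted by $\pi$, and we may contract it first. Reordering the blowdowns does not change $e$. By the \emph{tail} of $\G$ we mean the maximal string of $(-2)$-curves ending at $\G_r$. We denote its length by $s\ge0$.

\subsection{The unramified case}\label{unram}
\begin{prop}\label{unramified}
If $Y\to X$ is unramified, then $\G$ is $[4]$, $[5,2]$ or $[3,5,2]$, up to reversal.
\end{prop}

\begin{proof}
Here $\lambda+e=2-K_S^2$ and $k=\ell-1+K_S^2$. If $K_S^2>0$, then $e=0$ and $k>0$, which is impossible. So $k=\ell-1$. We may assume that $\ell\ge3$. Then $k\ge2$, $e=\lambda=\nu=1$, and all $\mu_j=2$.

Let $E$ be the contracted curve outside $\G$. After contracting $E$, some $(-2)$-curve of $\G$ becomes a $(-1)$-curve. Since all $\mu_j=2$, it is an end of the chain, say $\G_r$. The curve $E$ also meets some $\G_f$ with $1<f<r$, and $b_f\ge3$ for the same reason.

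Contract $E$ and the tail. Now $\G_f$ is either singular or meets the rest of the chain three times, so it is not contracted. If $f\ne r-s$, then $\G_{r-s}^2\le-2$. Therefore we have reached $S$, and $\ell=s+2$. By \eqref{ops} the chain is $[s+2,5,2,\dots,2]$, and so $f=2$. Finally $s=K_S\cdot\G_1\le\lambda=1$.
\end{proof}

\section{The ramified case}\label{s3}

Now $G=\Z/3$, and its fixed locus on $V$ lies in $\G$. Lemma \ref{excess} reads
\begin{equation}\label{num}
k=\ell-3+K_S^2,\qquad\lambda+e=4-K_S^2.
\end{equation}

\subsection{The action on the chain}
The point $P$ is the toric singularity of the cone in $\Z^2$ spanned by $(p,n)$ and $(p+n,n)$, where $ap\equiv\pm1\bmod n$. After rescaling the second coordinate, its preimage in $Y$ is given by the cone spanned by
\[v_0=(p,m),\qquad v_{r+1}=(p+3m,m),\]
and $G$ is generated by $(0,\frac13)$. Let $v_i=(x_i,\delta_i)$ be the ray of $\G_i$, so that $v_{i-1}+v_{i+1}=b_iv_i$. We call $x_i\bmod3$ the \emph{colour} of $v_i$.

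The curve $\G_i$ is fixed if and only if its colour is $0$, and we mark such curves with a star. Two fixed curves are never adjacent. If the colours of $v_i$ and $v_{i+1}$ are both nonzero, the corresponding toric point is an isolated fixed point. It has type $(1,2)$ if the colours agree, and type $(1,1)$ if they differ. For $i=0$ and $i=r$ we call this toric point an \emph{end point} of $\G$.

The pairs $v_0,v_1$ and $v_r,v_{r+1}$ are bases of $\Z^2$. This gives
\[\delta_0=\delta_{r+1}=\delta_1+\delta_r,\qquad x_0\equiv x_{r+1}\equiv x_1+x_r\pmod 3.\]
To undo the second operation in \eqref{ops}, replace $v_0$ by $v_0-v_1$ and drop the last vector. The displayed relations are preserved. It follows that each operation appends a curve whose colour is the sum of the colours of the two previous ends. For the initial chain $[3,2,3]$, the relations force $\delta_1=\delta_2=\delta_3$. So these three numbers equal $1$, and $x_1,x_2,x_3$ are consecutive integers.

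We distinguish three kinds of coloured chain, by the colours of their end curves.
\begin{itemize}
\item[A.] The colours are $1$ and $2$. Both operations lead to kind B.
\item[B.] One colour is $0$. We orient the chain so that $\G_1$ is fixed, and then the end point on $\G_r$ has type $(1,2)$. Appending a curve on the left leads to kind C, and appending on the right leads to kind B.
\item[C.] The colours are equal and nonzero. Both end points have type $(1,1)$, and both operations lead to kind A.
\end{itemize}
Our chain $\G$ has kind B or C, because $x_1+x_r\equiv p\not\equiv0$. Up to reversal, the first three levels are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
\ell&\text{A}&\text{B}&\text{C}\\\hline
1&[3,2^*,3]&[3^*,2,3]&\\\hline
2&&[2^*,3,2^*,4]&[2,3^*,2,4]\\
&&[4^*,2,3,2]&\\\hline
3&[2,2,3^*,2,5]&[3^*,3,2^*,4,2]&[2,2^*,3,2^*,5]\\
&[3,3^*,2,4,2]&[5^*,2,3,2,2]&[2,4^*,2,3,3]
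\end{array}
\]

Call a chain of kind B \emph{reduced} if $b_r\ge3$. Any chain of kind B comes from a reduced one, of level $\ell_0=\ell-s$, by appending its tail. The curves of the tail have the same nonzero colour as $\G_{r-s}$. If $\ell_0=1$, then $\G_1$ is the only fixed curve. If $\ell_0\ge2$, the reduced chain comes from one of kind A, and $b_1=s+2$.

There are no reduced chains of level $3$. Those of level $4$ are
\begin{equation}\label{four}
\begin{gathered}
{}[2^*,2,2,3^*,2,6],\qquad[2^*,5,2,3^*,2,3],\\
[2^*,3,3^*,2,4,3],\qquad[2^*,2,4,2,3^*,4].
\end{gathered}
\end{equation}
A reduced chain of level $5$ either contains a fixed $(-4)$-curve, or is one of
\begin{equation}\label{five}
\begin{gathered}
{}[2^*,2,2,2^*,3,2^*,7],\qquad[2^*,6,2^*,3,2^*,2,3],\\
[2^*,3,2^*,3,2^*,5,3],\qquad[2^*,2,5,2^*,3,2^*,4].
\end{gathered}
\end{equation}

\subsection{The exceptional curves}
We need two local facts. Near a fixed curve $\{x=0\}$, every other smooth invariant curve has the form $y=\varphi(x^3)$. So it is transversal to the fixed curve, and two such curves through one point meet with multiplicity at least $3$. At a point of type $(1,2)$, every smooth invariant curve is tangent to one of the two eigendirections.

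\begin{lem}\label{exc}
Suppose that $e\le2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $e=k=0$.
\item[(b)] $e=1$, $k=s+1$, and $\G$ has kind B. A $(-1)$-curve joins the end point on $\G_r$ to a fixed curve $\G_f$, with $f>1$ and $b_f\ge s+3$. The map $\pi$ contracts this curve and the tail.
\item[(c)] $e=2$ and $k=s+2$. This is as in (b), except that $b_f=s+2$ and $\pi$ also contracts $\G_f$. Moreover $b_{f\pm1}\ge3$ and $b_{r-s}\ge4$.
\item[(d)] $e=2$, $k=1$, and $\G$ has kind B with $b_r\ge4$. The $(-1)$-curve meets a fixed curve $\G_f$ once, and is simply tangent to $\G_r$ at the end point.
\item[(e)] $e=2$, $k=1$, and $\G$ has kind C. The $(-1)$-curve passes through an end point and through a node of $\G$ of type $(1,1)$, and does not meet $\G$ elsewhere.
\end{itemize}
In cases (b)--(e), the contracted curves are disjoint from all fixed curves other than $\G_f$. Furthermore, if $k>0$, all contracted curves are invariant and all $\mu_j=2$, then $e=1$.
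\end{lem}

\begin{proof}
Assume that $k>0$. Since $\nu\le2$, all contracted curves are invariant. Let $E\subset V$ be a $(-1)$-curve. It has two fixed points, both on $\G$. Either one lies on a fixed curve and the other has type $(1,2)$, or both have type $(1,1)$.

The local intersection of $E$ with $\G$ is at least $4$ at a node on a fixed curve, at least $3$ at a node of type $(1,2)$, and at least $2$ at a node of type $(1,1)$. Points which are not fixed come in triples. We have $E\cdot\G\le3$, and $E$ does not simply join the two ends. So $E$ is as described in (b), (d) or (e).

In cases (d) and (e), the curve $E$ already contributes $2$ to $e$. Any further contracted curve would have to lie in $\G$, pass through the image of $E$, and have $\mu=2$. But each smooth component through that point meets the other components at least three times. So $k=1$. In (d), we have $K_S\cdot\G_r=b_r-4\ge0$.

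Otherwise all $(-1)$-curves pass through the same end point, so there is only one. Contract it, and then the tail. Now $\G_f$ has self-intersection $s+1-b_f$, and it crosses $\G_{r-s}$ transversally at a new point $q$. Also $\G_{r-s}^2\le-2$. Any further $(-1)$-curve passes through $q$. If it were outside $\G$, it would meet $\G$ at $q$ with multiplicity at least $4$, giving $e\ge4$. So either we have reached $S$, which is (b), or $b_f=s+2$.

In the latter case we contract $\G_f$, with $\mu=3$, and so $e=2$. Each smooth component through the resulting triple point meets the rest of the chain at least three times, so we have reached $S$. The inequalities in (c) hold because $K_S$ is nef.

For the last assertion, $\mu_j=2$ rules out (d), (e), the contraction of $\G_f$, and a further curve through $q$. So the same argument leads to (b).
\end{proof}

In (b) and (c) there are two fixed curves. Therefore $\ell_0\ge2$ and $K_S\cdot\G_1=s$. By \eqref{num}, we have
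\begin{equation}\label{levels}
\begin{array}{ll}
\ell=3-K_S^2\ \text{ in (a)},&\ell_0=4-K_S^2\ \text{ in (b)},\\
\ell_0=5-K_S^2\ \text{ in (c)},\qquad&\ell=4-K_S^2\ \text{ in (d) and (e)}.
\end{array}
\end{equation}

\subsection{The case $K_S^2>0$}
\begin{prop}\label{general}
If $K_S^2>0$, then $\G$ is $[3^*,2,3]$, $[2^*,3,2^*,4]$ or $[2,3^*,2,4]$.
\end{prop}

\begin{proof}
By \eqref{num} we have $e\le2$. If $K_S^2\ge3$, then $e=0$ and $k>0$, which is impossible.

Let $K_S^2=2$, so that $e\le1$. Case (a) gives $[3^*,2,3]$. In case (b) the reduced chain is $[2^*,3,2^*,4]$, and so $b_f=2<s+3$, a contradiction.

Let $K_S^2=1$. By Lemma \ref{local}, fixed curves on $S$ have canonical degree at most $1$. So case (a) gives the other two chains in the statement. Cases (b) and (d) would need a reduced chain of level $3$. In case (c) the reduced chain is in \eqref{four}, and there $\G_f$ always has a $(-2)$-curve as a neighbour. In case (e) we have $\ell=3$. But every node of $[2,2^*,3,2^*,5]$ lies on a fixed curve, and $[2,4^*,2,3,3]$ has a fixed curve of degree $2$.
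\end{proof}

\subsection{The case $K_S^2=0$}
Call a curve on $S$ \emph{vertical} if its canonical degree is zero, and \emph{horizontal} otherwise. All components of $A_\pm$ are vertical, and so are the fixed curves. A vertical curve that meets $A_+$ is contained in $A_+$, and likewise for $A_-$. Since every fixed point lies on $A_+\cup A_-$, every vertical component of $\G$ lies in $A_+\cup A_-$.

By the index theorem, an invariant vertical divisor $D$ has $D^2\le0$. If $D^2=0$, then $D$ is proportional to $K_S$, and it meets no other vertical curve.

\begin{lem}\label{three}
If $K_S^2=0$, then $e\le2$.
\end{lem}

\begin{proof}
Otherwise $e=3$ and $\lambda=1$. So $\G$ has one horizontal component $\Sigma$ on $S$, and $K_S\cdot\Sigma=1$.

Suppose first that the contracted curves outside $\G$ form one orbit. Then they are three disjoint $(-1)$-curves, and all $\mu_j=2$. Each of them meets the same two components $\G_i$ and $\G_j$, where possibly $i=j$. No further contraction can have $\mu=2$, so $k=3$.

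If $i=j$, then on $S$ we have $\G_i^2=4-K_S\cdot\G_i>0$, so $\G_i=\Sigma$. All the other components are then $(-2)$-curves on $V$. This is impossible, because a chain built from $[3,2,3]$ has at least two entries greater than $2$. If $i\ne j$, then $\G_i\cdot\G_j\ge3$ on $S$. They are not both vertical, since $(\G_i+\G_j)^2>0$. So one of them is $\Sigma$ and the other lies in $A_+$ or $A_-$. This contradicts $\Sigma\cdot A_\pm=1$.

So all contracted curves are invariant, and all centres of $\pi$ are fixed points. We claim that the image of $\G$ has normal crossings at the fixed points of $S$. The normalisation of $\Sigma$ has two fixed points, each lying over $A_+\cup A_-$. Hence $\Sigma$ meets $A_+$ and $A_-$ transversally at two distinct points, and each is a smooth point of $A_++A_-$. By Lemma \ref{local}, both points lie on fixed curves. This proves the claim along $\Sigma$.

Suppose that the vertical components have a singular point which is not a node. The components through it form a divisor $D$ with $D^2=2p_a(D)-2\ge0$. So $D^2=0$, and $D$ is a cuspidal curve, two tangent smooth curves, or three concurrent smooth curves with distinct tangents. The chain is connected, so $D$ meets $\Sigma$, and therefore contains a fixed curve. But a fixed curve is smooth, and the other smooth invariant curves through one of its points are transversal to it and tangent to each other. This excludes all three possibilities, and proves the claim.

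It follows that all $\mu_j=2$, and the last assertion of Lemma \ref{exc} gives $e=1$, a contradiction.
\end{proof}

\begin{prop}\label{elliptic}
If $K_S^2=0$, then $\G$ is $[2,2^*,3,2^*,5]$, $[2^*,2,2,3^*,2,6]$ or $[2^*,2,5,2^*,3,2^*,4]$.
\end{prop}

\begin{proof}
We go through Lemma \ref{exc}, using \eqref{levels}. A fixed curve disjoint from the contracted curves is vertical, so it is a $(-2)$-curve. In particular $s=0$ in (b) and (c).

In case (a) we have $\ell=3$, and only $[2,2^*,3,2^*,5]$ is possible. In case (e) the chain has level $4$ and comes from a chain of kind B and level $3$. So it has a fixed curve with $b_i\ge3$, which is impossible.

In cases (b) and (d) the chain is in \eqref{four}, and $\G_f$ is its fixed $(-3)$-curve. We exclude the last three chains by looking on $S$.
\begin{itemize}
\item For $[2^*,5,2,3^*,2,3]$ we are in case (b). The divisor $\G_4+\G_5+\G_6$ is a cycle of $(-2)$-curves, so it has square zero. But it meets the vertical curve $\G_3$.
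\item For $[2^*,3,3^*,2,4,3]$ we are in case (b). The vertical curves $\G_3,\G_4,\G_6$ are connected, so they all lie in $A_+$, say. The curve $\G_5$ meets $\G_4$ and $\G_6$ at points of type $(1,1)$. By Lemma \ref{local}, $A_+\cdot\G_5\ge4$, whereas $K_S\cdot\G_5=2$.
\item For $[2^*,2,4,2,3^*,4]$, in case (b) the curve $\G_6$ has degree $1$ but meets the fixed curve $\G_5$ twice. In case (d) it is a vertical cuspidal curve of square zero, and it meets the vertical curve $\G_5$.
\end{itemize}

In case (c) all fixed curves are $(-2)$-curves on $V$, so the chain is in \eqref{five}. The condition $b_r\ge4$ excludes the second and third chains. In the first chain, the condition $b_{f\pm1}\ge3$ forces $f=6$. Then $\G_6$ is contracted to a point of type $(1,1)$, at which $\G_7$ has a node. Lemma \ref{local} gives $K_S\cdot\G_7\ge4$, whereas $K_S\cdot\G_7=2$. This leaves the fourth chain.
\end{proof}

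\begin{proof}[Proof of Theorem \ref{obstruction}]
The unramified case is Proposition \ref{unramified}, and the ramified case with $m=1$ gives $(3,1)$. For the six chains of Propositions \ref{general} and \ref{elliptic}, the three initial rays are $(c,1),(c+1,1),(c+2,1)$. We normalise them so that the fixed one is $(0,1)$, and the recurrence determines $v_0=(p,m)$. In the order listed, we get
\[(-1,2),\quad(-5,3),\quad(-2,3),\quad(-7,4),\quad(-4,5),\quad(-13,10).\]
Since $n=3m$ and $ap\equiv\pm1\bmod n$, these give the last six rows of Table \ref{tab}.
\end{proof}

\section{Stable $\Z/3$-Godeaux surfaces}\label{s4}

We now construct the degenerations, by contracting chains on rational surfaces in the manner of Lee and Park \cite{LP}. The type $(2,1)$ and the ramified type $(3,1)$, which is rational, are in \cite{CU}. Eight types remain.

\subsection{A smoothing criterion}
Each construction starts with a smooth rational surface $Z$ and a divisor $\Delta\sim-3K_Z$. We take a sequence of blowups $\rho\colon\Xtilde\to Z$, and contract $h\le2$ disjoint Wahl chains to get a projective surface $X$. The chains contain the strict transforms of all components of $\Delta$.

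For a $\rho$-exceptional curve $E$ outside the chains, let $a_E$ be its coefficient in $K_{\Xtilde}-\rho^*K_Z$, and let $m_E$ be its coefficient in $\rho^*\Delta$. In all cases $m_E$ is divisible by $3$, and so
\[3K_X\sim3C,\qquad\text{where }C=\sum_E\left(a_E-\tfrac13m_E\right)E.\]

\begin{lem}\label{smooth}
Suppose that $K_X^2=1$, that $C$ is effective and contains the singular points of $X$, and that $K_X$ has positive degree on each component of $C$. Suppose also that the equisingular deformations of $X$ have dimension at most $8-h$. Then for each singular point $P$ there is a boundary divisor of $\cM$ whose general surface has this singularity, and otherwise only Du Val points. The triple cover is unramified at $P$ if and only if all coefficients of $\rho^*\Delta$ along its chain are divisible by $3$.
\end{lem}

\begin{proof}
The class $K_X$ is nef and big. A curve of degree zero is disjoint from $C$, so it is a $(-2)$-curve in the smooth locus.

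Let $\G$ be the union of the chains. Riemann--Roch gives
\[\chi(T_X)=\chi(T_{\Xtilde}(-\log\G))=2K_{\Xtilde}^2-10+\sum(b_i-1)=h-8.\]
Each Wahl point has a smooth $1$-dimensional space of $\Q$-Gorenstein deformations. So every component of the $\Q$-Gorenstein deformation space of $X$ has dimension at least $h-\chi(T_X)=8$; see \cite{H}. Its map to the product $\C^h$ of the local spaces has central fibre of dimension at most $8-h$, and is therefore open. So we can smooth all the singularities, or keep $P$ and smooth the other one. The locus where $P$ persists has dimension $7$. We pass to canonical models.

The general fibre is a Godeaux surface. The Weil divisor $K_X-C$ has order $3$, since $p_g(X)=0$. It defines a connected \'etale triple cover of the smooth locus of $X$. A homomorphism $\Z/n^2\to\Z/3$ factors through $\Z/n$, so this cover extends over the Milnor fibres. The torsion group of the smoothing thus has order divisible by $3$, and it is $\Z/3$ by \cite{Miy}. The cover is obtained by extracting a cube root along $\rho^*\Delta$, which gives the last statement.
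\end{proof}

The $(-1)$-curves of $\rho$ and the chains persist under small equisingular deformations. Such deformations therefore come from the same construction, and we bound their dimension by counting parameters.

In each example, $K_X^2=K_{\Xtilde}^2+(\text{total length of the chains})=1$. If $C$ has only one component, the degree condition follows from $K_X\cdot C=1$. Choices not specified are general. We use the same name for a curve and its strict transforms.

\subsection{Plane cubics and $\F_2$}
In the first two examples, $Z=\PP^2$. We take nodal cubics $F_1,F_2$ whose nodes $q_1,q_2$ lie on a line $L$, and put $\Delta=F_1+2F_2$. We first blow up $q_1$ and $q_2$, with exceptional curves $N_1$ and $N_2$. A blowup at a point of $F_1\cap F_2$ has $(a_E,m_E)=(1,3)$, and one at a point of $N_2\cap F_2$ has $(a_E,m_E)=(2,6)$. So neither contributes to $C$.

\paragraph{Type $(12,5)$.}
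Let $L$ be tangent to a branch of $F_1$ at $q_1$. Blow up the point $N_1\cap L$, with exceptional curve $E$. Also blow up both points of $N_2\cap F_2$, and eight of the nine points of $F_1\cap F_2$. Then
\[N_1,\ F_1,\ F_2,\ L,\ N_2\quad\text{is the chain}\quad[2,4,5,2,3].\]
Here $(a_E,m_E)=(2,3)$, so $C=E$. The line with its two points has $4$ parameters, and the cubics have $5$ and $6$. This gives $15-8=7$ moduli.

\paragraph{Type $(30,7)$.}
Let $L$ pass through a point of $F_1\cap F_2$. Blow up all nine points of $F_1\cap F_2$, and one point of $N_2\cap F_2$. Starting at one point of $N_1\cap F_1$, blow up four times along $N_1$, with exceptional curves $G_1,G_2,G_3,E$. Then
\[G_3,\ G_2,\ G_1,\ F_1,\ N_1,\ L,\ N_2,\ F_2\quad\text{is the chain}\quad[2,2,2,5,5,2,2,5].\]
Here $(a_E,m_E)=(8,9)$, so $C=5E$. The line with its three points and the two cubics have $5$ parameters each. This gives $15-8=7$ moduli.

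\paragraph{Type $(9,2)$.}
Let $Z=\F_2$, with negative section $\Sigma$ and a fibre $F=\{x=0\}$. Take $D_1\in|2\Sigma+4F|$ with a node on $F$. Take $D_2\in|2\Sigma+5F|$ with a tacnode at another point of $F$, given by
\[l_0(x)y^2+l_1(x)x^2y+l_2(x)x^4=0,\qquad\deg l_i=1.\]
Put $\Delta=D_1+2D_2-2F$. Blow up the node, with exceptional curve $E$. Blow up the tacnode twice, with exceptional curves $G,E'$. Finally blow up nine of the ten points of $D_1\cap D_2$. Then
\[D_1,\ D_2,\ \Sigma,\ F,\ G\quad\text{is the chain}\quad[5,5,2,2,2].\]
The pairs $(a,m)$ are $(1,0)$ for $E$, $(2,6)$ for $E'$, and $(1,3)$ for the last nine curves. So $C=E$. The fibre, the two points and the tangent direction have $4$ parameters, and each $D_i$ has $5$ more. Since $\dim\operatorname{Aut}\F_2=7$, there are $7$ moduli.

\subsection{Sextics on the quadric cone}
For the other types, $Z$ is the minimal resolution of a del Pezzo surface
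\[z^2+g\,z=f\quad\subset\quad\PP(1,1,2,3),\]
where $g(x_1,x_2,y)$ has degree $3$, and $f=y^3+\cdots$ has degree $6$. We let $\Delta$ be the pullback of $D=\{z=0\}$. The curve $D$ is isomorphic to the sextic $\{f=0\}$ in the quadric cone $\PP(1,1,2)$. Any member of $|-3K|$ avoiding the base point of $|-K|$ can be put in this form, so the form persists under small deformations. For general $g$ the surface is smooth, by Bertini.

The pairs $(f,g)$ have $15+6-7=14$ moduli. The del Pezzo surfaces $z^2=f$ have no local-to-global obstructions \cite[Prop.~3.1]{HP}. Hence simple singularities of $f$ with total Milnor number $\mu$ impose exactly $\mu$ conditions. Moreover, deforming the $E_8$ point of $y^3+x_1^5x_2$ gives irreducible sextics whose singularities are exactly $A_7$, $A_5+A_1$ or $E_7$.

\paragraph{Type $(6,1)$.}
Let $f$ be irreducible with an $A_7$ point. Resolve $D$ by four blowups, with exceptional curves $G_1,\dots,G_4$. Blow up one point of $D\cap G_4$, with exceptional curve $E$. Then
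\[D,\ G_4,\ G_3,\ G_2,\ G_1\quad\text{is the chain}\quad[8,2,2,2,2].\]
Here $(a_E,m_E)=(5,9)$, so $C=2E$. There are $14-7=7$ moduli.

\paragraph{Type $(9,4)$.}
Let $f$ be irreducible with singularities $A_5+A_1$, and let $g$ vanish at the $A_5$ point. The del Pezzo surface has an $A_1$ point there, with exceptional curve $R\subset Z$. We have $\Delta=D+R$ and $D^2=7$. The curve $D$ has a tacnode on $R$, transversal to $R$, and a node elsewhere.

Blow up the tacnode twice, giving $G_1,G_2$, and then a point of $D\cap G_2$, giving $E$. Blow up the node, giving $N$, and then a point of $D\cap N$, giving $E'$. Then
\[N,\ D,\ G_2,\ G_1,\ R\quad\text{is the chain}\quad[2,7,2,2,3].\]
The pairs $(a,m)$ for $E$ and $E'$ are $(3,6)$ and $(2,3)$. So $C=E+E'$, and these curves have degrees $\frac23$ and $\frac13$. There are $14-6-1=7$ moduli.

\paragraph{Type $(15,4)$.}
Let
\[f=y\,\bigl(y^2+x_1(x_2+cx_1)y+x_1^3x_2\bigr),\]
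which has singularities $D_6+A_1$. Then $D=D_1+D_2$, where $D_1=\{y=z=0\}$, $D_1^2=-1$ and $D_2^2=2$.

Blow up the triple point, giving $G$. Blow up the point where $G,D_1,D_2$ meet, giving $N$, and then $N\cap D_1$, giving $E$. Starting at the remaining point of $G\cap D_2$, blow up three times along $D_2$, giving $G_1,G_2,E'$. Then
\[D_1,\ D_2,\ N,\ G,\ G_1,\ G_2\quad\text{is the chain}\quad[4,6,2,3,2,2].\]
The pairs $(a,m)$ for $E$ and $E'$ are $(3,6)$ and $(4,6)$. So $C=E+2E'$, and the degrees of $E$ and $E'$ are $\frac35$ and $\frac15$. There are $14-7=7$ moduli.

\medskip
The two unramified types use $h=2$, and a nodal anticanonical curve $A$. In both cases $A$ has the form $z^2+(\alpha y+\beta)z=y^3$. This cubic is nodal when $\alpha^3=27\beta\ne0$, and then its node is not on $D$.

\paragraph{Type $(5,2)$.}
Let $f$ be irreducible with an $E_7$ point $p$. Choose $g$ so that the anticanonical curve $A$ through $p$ is nodal. The curve $A$ is transversal to the tangent line of $D$ at $p$, and meets $D$ nowhere else.

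Blow up $p$, giving $G$. Blow up the node of $D$ on $G$, giving $N$, and then the point where $D,G,N$ meet, giving $E$. Blow up the node of $A$, giving $N'$, and then a point of $A\cap N'$, giving $E'$. We obtain two disjoint chains
\[D,\ N:\ [5,2]\qquad\text{and}\qquad G,\ A,\ N':\ [3,5,2].\]
The pairs $(a,m)$ for $E$ and $E'$ are $(4,9)$ and $(2,0)$. So $C=E+2E'$, and the degrees of $E$ and $E'$ are $\frac35$ and $\frac15$. There are $14-7-1=6$ moduli. We keep the second singularity.

\paragraph{Type $(3,1)$, unramified.}
Let
\[f=y^3+c_1x_1x_2y^2+x_1^2x_2(c_2x_1+c_3x_2)y+x_1^3x_2^2(c_4x_1+c_5x_2).\]
This is the normal form of a sextic with a triple point $p$ at $x_1=y=0$, and a node $q$ at $x_2=y=0$ with one branch tangent to $\{x_2=0\}$.

We ask that $Z$ contain a $(-1)$-curve $L$ through $p$. As $L\cdot D=3$ is concentrated at $p$, it has the form $\{y=x_1l,\ z=\kappa x_1^3\}$, with $l$ linear in $x_1,x_2$. This means that
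\[g=\frac{f(x_1,x_2,x_1l)}{\kappa x_1^3}-\kappa x_1^3+(y-x_1l)\,l'\]
for another linear form $l'$. We choose the coefficient of $x_1$ in $l'$ so that $A=\{x_2=0\}$ is nodal. For general choices $Z$ is smooth, and $L$ meets $A$ once, away from $q$ and from the node. There are $5+2+1+2-1=9$ parameters. The normal form is preserved by scaling $x_1$ and $x_2$, and by $y\mapsto y+cx_1x_2$. So there are $6$ moduli.

Blow up $p$, where $(a,m)=(1,3)$. Blow up $q$, giving $N$, and then the point where $A,D,N$ meet, giving $E$. Blow up the node of $A$, giving $E'$. We obtain two disjoint chains
\[D,\ N:\ [5,2]\qquad\text{and}\qquad A,\ L:\ [5,2].\]
The pairs $(a,m)$ for $E$ and $E'$ are $(2,3)$ and $(1,0)$. So $C=E+E'$, and these curves have degrees $\frac23$ and $\frac13$. The coefficients of $\rho^*\Delta$ along $A$ and $L$ are zero, so the cover is unramified at the second singularity. We keep that one.

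\subsection{The boundary divisors}
\begin{proof}[Proof of Theorem \ref{construction}]
Lemma \ref{smooth} applies to each of the eight examples, and \cite{CU} gives the other two types. In the six examples with $h=1$, the surface $X$ is rational, and so are its equisingular deformations. Their chains contain a component of $\Delta$ whose coefficient is prime to $3$, so the cover is ramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2). Every surface in $\cM$ has a $\Q$-Gorenstein smoothing to $\Z/3$-Godeaux surfaces with ample canonical class. Give the smooth fibres the Fubini--Study form of a relative pluricanonical embedding, rescaled to have class $K$. The vanishing cycle of a Wahl point is then a Lagrangian pinwheel, with neighbourhood $B_{n,a}$ \cite{ES1,ES2}; this construction is local at the singular point. So (2) implies (1). Theorem \ref{obstruction} shows that (1) implies (4), and Theorem \ref{construction} shows that (4) implies (3).
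\end{proof}

\end{document}
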